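# The inverse spectral problem for Hitchin systems with an arbitrary semisimple structure group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed theta-function formula for a $G$-valued Baker–Akhiezer function of the Hitchin system, for every connected complex semisimple group $G$ and every base curve. The function has no moving poles, and the Tyurin parameters are computed rather than prescribed. We then solve the normalized Lax hierarchies, in which the Tyurin points move. Their Baker–Akhiezer function is unique, and their solutions are algebraic functions of our theta expressions. An example shows that these solutions need not be meromorphic in time.

## 1. Introduction

**Known results.** For every reductive group, the general Hitchin fibre is described by a generalized Prym variety [Hi, Fa, Do, DG]. This description does not give formulas for the Lax matrices. For $GL(n)$, Krichever [Kr] wrote the system in Lax form using Tyurin parameters and integrated it by a Baker–Akhiezer function. Sheinman [S16] extended the Lax hierarchies to all semisimple Lie algebras.

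The inverse problem for $SO(2n+1)$, $Sp(2n)$ and $SO(2n)$, with at most nodal spectral curve, is treated in [S20, Theorems 4.1–4.3]. There a $G$-valued Baker–Akhiezer function is obtained from a theta formula followed by orthogonalization. The *time-dependent* Tyurin points and parameters, which are themselves unknowns of the system, must be supplied as input.

The later survey of Sheinman and Wang [SW, §1] poses this as an open obstruction: for simple groups the function "has a dynamical pole divisor", which "makes the inverse spectral method inapplicable, at least in the currently known form". By separation of variables, trajectories have been found in theta functions for $SL(2)$ and $SO(4)$ in genus two [S24].

**What is new.**

- Theorem A removes the obstruction. It gives closed formulas for the Baker–Akhiezer function, the Lax pair and the Tyurin parameters, with no time-dependent input and no orthogonalization. It covers all semisimple groups, including $G_2,F_4,E_6,E_7,E_8$. The only condition on the Lax matrix is that it be regular semisimple somewhere, so singularities worse than nodes are allowed.
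- Theorem B solves the normalized hierarchies with moving Tyurin points, and proves uniqueness.
- Theorem C shows that the algebraic step in Theorem B cannot be removed.

**Ideas used.** We use the covers attached to Weyl orbits by Kanev and Donagi [Ka, Do], a norm map of the kind familiar from abelianization, and the factorization view of Lax equations [RS]. Our interpolation step generalizes the Jacobi–Mumford polynomials [Mu]. Geometrically it trivializes a Hecke transform of a Higgs bundle; compare [HH]. The deformation theory in §5 is in the spirit of Wong [Wo]. No result of [S20] is used.

## 2. Definitions and statements

Let $G$ be a connected complex semisimple group, written as a matrix group, with Lie algebra $\mathfrak g$. For a cocharacter $\lambda$, viewed as an element of $\mathfrak g$, let $c^\lambda\in G$ be its value at $c\in\mathbb C^*$. A $G$-valued function is called *holomorphic* if it is a holomorphic map into $G$.

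Let $\Sigma$ be a compact Riemann surface of genus $g$, let $D$ be an effective divisor, and let $\Pi\supset\operatorname{supp}D$ be a nonempty finite set. Write $\mathcal O_x\subset\mathcal K_x$ for the holomorphic and meromorphic germs at $x$, and $z$ for a local coordinate centred there.

### The hierarchy

A *Tyurin datum* $\tau$ is a collection of cosets $\tau_x\in G(\mathcal K_x)/G(\mathcal O_x)$, trivial outside a finite set $\Gamma\subset\Sigma\setminus\Pi$ of *Tyurin points*. We use the same letter for representatives. By the Cartan decomposition we may take $\tau_\gamma=b(z)z^\lambda$ with $b$ holomorphic. The conjugacy class of $\lambda$ is the *type*, and $h_\gamma=\operatorname{Ad}(b)\lambda$ is the Tyurin parameter of [S20, Theorem 4.2]. In a *holomorphic family* the types are fixed, and the representatives are $b(z,t)(z-z_\gamma(t))^\lambda$ with $b$ and $z_\gamma$ holomorphic.

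A *Lax datum* is a pair $(\tau,L)$, where $L:\Sigma\to\mathfrak g$ is meromorphic and

$$\varphi_x=z^{\operatorname{ord}_xD}\operatorname{Ad}(\tau_x^{-1})L\quad\text{is holomorphic at every }x.\tag{1}$$

It is *admissible* if $L$ is regular semisimple at some point. A meromorphic map $Q:\Sigma\to G$, holomorphic on $\Pi$, acts by the *gauge transformation* $(\tau,L)\mapsto(Q\tau,\operatorname{Ad}(Q)L)$.

The meromorphic $G$-valued functions with germs in the cosets $\tau_x$ are the local sections of a $G$-bundle $P_\tau$, and (1) says that $L\in H^0(\operatorname{ad}P_\tau(D))$. Every $G$-bundle is trivial on the complement of any point [DS, Theorem 3]. So gauge classes of Lax data are exactly the $D$-twisted Higgs bundles. The Hitchin system is the case where $D$ is canonical.

Fix times $t=(t_a)\in\mathbb C^n$. Each is labelled by an invariant polynomial $\chi_a$, a point $P_a\in\Pi$ and an integer $m_a$. Put $\xi_a(L)=z^{-m_a}\nabla\chi_a(L)$ near $P_a$, and $\xi_a(L)=0$ near the other points of $\Pi$. Put $\xi_t=\sum t_a\xi_a$. The *Lax hierarchy* is the following system for a family of Lax data and meromorphic functions $M_a:\Sigma\to\mathfrak g$:

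$$\begin{gathered}\partial_aL=[L,M_a],\qquad M_a-\xi_a(L)\ \text{ is holomorphic on }\Pi,\\ M_a+\partial_a\tau\,\tau^{-1}\in\operatorname{Ad}(\tau)\,\mathfrak g(\mathcal O_x)\quad(x\notin\Pi).\end{gathered}\tag{2}$$

The last condition combines the Laurent expansion of $M$-operators in [S16, S20] with the equations of motion of the Tyurin data.

**Definition.** A *Baker–Akhiezer function* with initial value $(\tau^0,L^0)$ is a $G$-valued function $\Phi(x,t)$, together with a holomorphic family $\tau(t)$, such that $\Phi(x,0)=1$, $\tau(0)=\tau^0$, and:

- **(BA1)** $\tau(t)^{-1}\Phi\,\tau^0$ is holomorphic in $(x,t)$ away from $\Pi$;
- **(BA2)** $\Phi\exp\xi_t(L^0)$ is holomorphic in $(x,t)$ near $\Pi$.

Multiplying $\Phi$ on the right by a $G$-valued eigenvector matrix of $L^0$ gives the form $\widehat\Psi$ used in [S20].

**Lemma 1.** *If $\Phi$ is a Baker–Akhiezer function, then $L=\operatorname{Ad}(\Phi)L^0$ and $M_a=-\partial_a\Phi\,\Phi^{-1}$ solve (2). Conversely, every local solution of a single flow arises in this way.*

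*Proof.* The Lax equation follows by differentiation. Let $\sigma$ be the holomorphic function in (BA1) or (BA2). Away from $\Pi$,

$$\operatorname{Ad}(\tau^{-1})L=\operatorname{Ad}\big(\sigma(\tau^0)^{-1}\big)L^0,\qquad \partial_a\sigma\,\sigma^{-1}=-\operatorname{Ad}(\tau^{-1})(M_a+\partial_a\tau\,\tau^{-1}).$$

Near $\Pi$, the $\xi_a(L^0)$ commute with each other and with $L^0$, so

$$L=\operatorname{Ad}(\sigma)L^0,\qquad\partial_a\sigma\,\sigma^{-1}=\xi_a(L)-M_a.$$

These identities give (1) and (2).

Conversely, solve $\partial_a\Phi=-M_a\Phi$, $\Phi|_{t=0}=1$, outside small discs around $\Pi$ and the initial Tyurin points. Then $L=\operatorname{Ad}(\Phi)L^0$. The displayed linear equations for $\sigma$ have holomorphic coefficients in the discs, and $\sigma|_{t=0}=1$. Hence $\sigma$ extends holomorphically over the discs. ∎

### The results

Fix a cocharacter $\mu$ with nonzero projection to every simple factor of $\mathfrak g$. Fix an admissible Lax datum $(\tau^*,L^*)$, called the *seed*. For Hitchin systems a seed can be written down from the spectral curve alone (see the end of §4).

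In §§3–4 we attach to the seed a cover $\pi:Y\to\Sigma$ and a meromorphic map $h:Y\to\mathfrak g$. A general divisor $\Delta_0$ on $Y$ gives a scalar function $\psi(p,t)$, defined by the theta formula (5), with zero divisor $\Delta(t)$. Formulas (7) and (8) then define a scalar function $u$ and a nilpotent function $v$.

**Theorem A.** *Put*

$$F(x,t)=\prod_{p\in\pi^{-1}(x)}\psi(p,t)^{h(p)},\qquad R(x,t)=u(x,t)^{-\mu}\,e^{-v(x,t)}.$$

*The following hold for $t$ in a dense open set $\mathcal U\subset\mathbb C^n$ containing $0$.*

**(a)** *The function $\Phi=R(x,t)\,F(x,t)\,R(x,0)^{-1}$ is a Baker–Akhiezer function. The corresponding solution of (2) is*

$$L=\operatorname{Ad}(R)L^*,\qquad M_a=-\partial_aR\,R^{-1}-\operatorname{Ad}(R)\sum_{p\in\pi^{-1}(x)}\partial_a\log\psi(p,t)\;h(p).$$

**(b)** *The Tyurin points do not move. They are those of the seed, together with fixed sets $\Gamma_\pm$ of points of types $\pm\mu$. At all these points $\tau(t)=R\tau^*$.*

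**(c)** *The solution is meromorphic in $t\in\mathbb C^n$. The coefficients of $L$ and $\tau$ are rational functions of finitely many Laurent coefficients of $d\log\psi$ at fixed points. If the discriminant of the Higgs field has only simple zeros, one can take for $\psi$ the classical function (6). These coefficients are then abelian functions evaluated along a linear flow on $\operatorname{Prym}(Y/\Sigma)$.*

**(d)** *Every admissible Lax datum is gauge equivalent to the initial value of such a solution.*

System (2) is invariant under time-dependent gauge transformations, and Theorem A uses this freedom. In [Kr, S16] the freedom is removed by a normalization, which we now describe.

Fix a finite set $S\subset\Sigma\setminus\Pi$. Let $\mathcal T$ be the smooth variety of Tyurin data with labelled points outside $\Pi\cup S$ and fixed nonzero types. An *$M$-operator* at $\tau$ is a meromorphic $M:\Sigma\to\mathfrak g$ such that, for some $\dot\tau\in T_\tau\mathcal T$,

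$$M+\dot\tau\tau^{-1}\in\operatorname{Ad}(\tau)\,\mathfrak g(\mathcal O_x)\qquad(x\notin\Pi).$$

The vector $\dot\tau$ is determined by $M$. Indeed, $\dot\tau\tau^{-1}=\dot bb^{-1}-\dot z_\gamma z^{-1}\operatorname{Ad}(b)\lambda$, and this lies in $\operatorname{Ad}(\tau)\mathfrak g(\mathcal O_\gamma)$ only if $\dot z_\gamma=0$ and $\dot bb^{-1}$ fixes the coset.

A *normalization* consists of $S$ and a smooth locally closed subvariety $\mathcal V\subset\mathcal T$. The normalized hierarchy is (2) with $\tau(t)\in\mathcal V$ and $M_a|_S=0$. The normalization is *nondegenerate* at $\tau$ if, for any principal parts on $\Pi$, exactly one $M$-operator has these principal parts, vanishes on $S$, and has $\dot\tau\in T_\tau\mathcal V$. This is the general position condition that makes $M_a$ a function of $(\tau,L)$. The hierarchies of [S16, S20] have $\mathcal V=\mathcal T$.

**Theorem B.** *Let $(\tau^0,L^0)$ be admissible.*

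**(a)** *Suppose that the normalization is nondegenerate at $\tau^0$. Then there is a unique germ at $t=0$ of a Baker–Akhiezer function with this initial value, with $\tau(t)\in\mathcal V$, and with $\Phi|_S=1$. It gives the unique solution of the normalized hierarchy. For a suitable solution from Theorem A it has the form*

$$\Phi=Q(x,t)\,R(x,t)\,F(x,t)\,C(x),$$

*where $Q$ and $C$ are meromorphic in $x$. The function $Q$, the Lax matrix, and the moving Tyurin points and parameters are algebraic functions of $\Delta(t)$.*

**(b)** *After a gauge transformation of $(\tau^0,L^0)$, a nondegenerate normalization exists.*

**Theorem C.** *Let $G=SO(3)$, $g=2$, and let $D$ be canonical. Take three Tyurin points of minuscule type, $\mathcal V=\mathcal T$ and $|S|=1$. This normalization is nondegenerate at a general point. There is a normalized Hitchin trajectory, with smooth spectral curve, whose set of Tyurin points has a square-root branch point in time.*

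Two limitations should be noted. Theorem A generally uses more Tyurin points than a parameter count requires. In Theorem B(b) we do not claim that one can take $\mathcal V=\mathcal T$.

## 3. The factor $F$

### The curve

Let $\mathfrak t\ni\mu$ be a Cartan subalgebra with Weyl group $W$. By Schur's lemma, we can rescale the Killing form on each simple factor to get an invariant form $(\,,)$ with

$$\sum_{\nu\in W\mu}(\xi,\nu)\,\nu=\xi\quad(\xi\in\mathfrak t),\qquad\qquad\sum_{\nu\in W\mu}\nu=0.\tag{3}$$

The second identity holds because $\mathfrak t^W=0$.

The discriminant is the invariant polynomial that restricts on $\mathfrak t$ to the product of all roots. Let $\delta(x)$ be the order at $x$ of the discriminant of the local Higgs field $\varphi_x$ of the seed. Let $B$ be a finite set containing $\Pi$, the set $\Gamma^*$ of Tyurin points of the seed, and all points where $\delta>0$.

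Consider the pairs $(x,h)$ with $x\notin B$, $h\in\operatorname{Ad}(G)\mu$ and $[h,L^*(x)]=0$. They form an unramified cover of $\Sigma\setminus B$ of degree $|W\mu|$. Let $\pi:Y\to\Sigma$ be its smooth completion, possibly disconnected, and let $h$ be the tautological function on it.

Over each $x\notin B$ the elements $h(p)$ form a Weyl orbit in the centralizer of $L^*(x)$. In particular they commute. The fibre is also $\{\lambda\in\mathfrak t:\lambda\text{ is conjugate to }L^*(x)\}/W_\mu$, so $Y$ depends only on the spectral invariants.

For a function $\eta$ on $Y$, put $N(\eta)(x)=\prod_{p\in\pi^{-1}(x)}\eta(p)^{h(p)}$.

**Lemma 2.** *The function $h$ is meromorphic on $Y$. Let $x\in\Sigma$ and $j\ge\lfloor\delta(x)/2\rfloor$. Let $\eta$ be holomorphic and nowhere zero near $\pi^{-1}(x)$, with $\eta-1=O(|z|^j)$. Then $(\tau_x^*)^{-1}N(\eta)\,\tau_x^*$ is holomorphic at $x$, jointly with any holomorphic parameters in $\eta$. If $j>\lfloor\delta(x)/2\rfloor$, its value at $x$ is $1$.*

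*Proof.* Put $\tilde h=\operatorname{Ad}(\tau_x^*)^{-1}h$. At a point over the punctured disc, write $\varphi_x=\operatorname{Ad}(b)\lambda$ and $\tilde h=\operatorname{Ad}(b)\mu$ with $b\in G$ and $\lambda\in\mathfrak t$. The element $\lambda$ stays bounded as $z\to0$, because its invariants do.

Let $I_1,\dots,I_r$ be basic invariants, and solve $\mu=\sum c_i\nabla I_i(\lambda)$. The determinant of this system is a nonzero constant times $\prod_{\alpha>0}\alpha(\lambda)$, which has size $|z|^{\delta(x)/2}$. Cramer's rule gives $c_i=O(|z|^{-\delta(x)/2})$. By equivariance,

$$\tilde h=\sum c_i\nabla I_i(\varphi_x)=O(|z|^{-\delta(x)/2}).$$

Thus $h$ is meromorphic.

Choose a branch of $\log\eta$ near each point over $x$ so that $\log\eta=O(|z|^j)$. Then

$$(\tau_x^*)^{-1}N(\eta)\,\tau_x^*=\exp\sum_p\log\eta(p)\,\tilde h(p).$$

The sum is single-valued on the punctured disc and is $O(|z|^{j-\delta(x)/2})$, locally uniformly in parameters. The exponent $j-\delta(x)/2$ is at least $-1/2$, so the singularity is removable. If $j>\lfloor\delta(x)/2\rfloor$, the exponent is positive and the sum vanishes at $x$. ∎

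### The scalar function

Put $\kappa_t=(\xi_t(L^*),h)$ near $\pi^{-1}(\Pi)$, and $\kappa_t=0$ near any other point of $Y$. By (3), summing over a fibre near $\Pi$ gives

$$\sum_p\kappa_t(p)h(p)=\xi_t(L^*),\qquad\sum_p\kappa_t(p)=0.\tag{4}$$

Choose an effective divisor $\mathfrak m$ that meets every component of $Y$ and satisfies

$$\mathfrak m\ge\sum_x\lfloor\delta(x)/2\rfloor\,\pi^*(x).$$

Enlarge $B$ to contain $\pi(\operatorname{supp}\mathfrak m)$. If $\delta\le1$ everywhere, one point on each component suffices.

Choose an effective divisor $\Delta_0$ with the following properties:

- on each component of $Y$, of genus $\hat g$ say, $\Delta_0-\mathfrak m$ has degree $\hat g-1$ and no sections;
- $\pi_*\Delta_0$ is reduced and disjoint from $B$.

On each component the degree of $\Delta_0$ is at least $\hat g$, so a general divisor of these degrees has both properties.

We recall some classical facts [Fay, Du], working on one component at a time. Let $A$ be the Abel map and $\theta$ the Riemann theta function, with $\theta=1$ in genus zero.

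There is a Cauchy kernel $K(p,q)$ for $\Delta_0-\mathfrak m$. It is a function of $p$ with divisor $\ge\mathfrak m-\Delta_0-q$, and a one-form in $q$ with divisor $\ge\Delta_0-\mathfrak m-p$ and residue $1$ at $q=p$. Put $\zeta=-A(\Delta_0-\mathfrak m)-\mathbf K$, where $\mathbf K$ is the vector of Riemann constants. By Riemann's theorem, $\theta(\zeta)\ne0$, and the remaining zeros of $K$ are those of $\theta(A(p)-A(q)+\zeta)$.

Let $\Omega_t$ be the differential with zero $a$-periods such that $\Omega_t+d\kappa_t$ is locally holomorphic everywhere. Let $2\pi iU_t$ be its vector of $b$-periods. Both are linear in $t$. Define

$$K_t(p,q)=K(p,q)\,\frac{\theta(\zeta)\,\theta(A(p)-A(q)+\zeta+U_t)}{\theta(\zeta+U_t)\,\theta(A(p)-A(q)+\zeta)}\,\exp\int_q^p\Omega_t,$$

$$\psi(p,t)=-\sum_{q_0\in\operatorname{supp}\mathfrak m}\operatorname{res}_{q=q_0}K_t(p,q)\,e^{-\kappa_t(q)}.\tag{5}$$

**Lemma 3.** *Suppose that $\theta(\zeta+U_t)\ne0$ on every component. Then $\psi e^{\kappa_t}$ is locally meromorphic, has poles bounded by $\Delta_0$, and is congruent to $1$ modulo $\mathfrak m$. Moreover $\psi(p,0)=1$.*

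*Proof.* The monodromies of the theta quotient and of the exponential cancel. So $K_t$ is single-valued, and $\tilde K=e^{\kappa_t(p)}K_t(p,q)e^{-\kappa_t(q)}$ has the same divisor bounds and diagonal residue as $K$. This gives the assertion away from $\mathfrak m$.

Let $c$ be a union of small circles around the points of $\mathfrak m$. For $p$ inside one of them, the residue at $q=p$ gives

$$\psi e^{\kappa_t}(p)-1=-\frac1{2\pi i}\oint_c\tilde K(p,q).$$

The right side is holomorphic in $p$ and vanishes on $\mathfrak m$. Finally, $\psi(\cdot,0)-1\in H^0(\mathcal O(\Delta_0-\mathfrak m))=0$. ∎

If $\mathfrak m$ is a single point $q_0\notin\pi^{-1}(\Pi)$ on the component, then (5) is the classical function

$$\psi(p,t)=\frac{\theta(\zeta)\,\theta(A(p)-A(q_0)+\zeta+U_t)}{\theta(\zeta+U_t)\,\theta(A(p)-A(q_0)+\zeta)}\,\exp\int_{q_0}^p\Omega_t.\tag{6}$$

Let $\Delta(t)=\Delta_0+\operatorname{div}(\psi e^{\kappa_t})$. This divisor is effective. By the residue theorem for $d\log\psi$, it has the same degree as $\Delta_0$ on each component.

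By the second identity in (4), the exponentials cancel in $\operatorname{Nm}\psi=\prod_{p\in\pi^{-1}(x)}\psi(p,t)$. So $\operatorname{Nm}\psi$ is meromorphic on $\Sigma$, with divisor $\pi_*\Delta(t)-\pi_*\Delta_0$. In particular, $\pi_*\Delta(t)$ is linearly equivalent to $\pi_*\Delta_0$.

By the first identity in (4), $F=N(\psi)$ has the required essential singularities. It also has moving poles at $\pi(\Delta(t))$, as in the obstruction of [SW]. The factor $R$ will cancel them.

## 4. The factor $R$ and the proof of Theorem A

Let $\mathfrak g=\bigoplus_{i=-k}^k\mathfrak g_i$ be the grading by $\operatorname{ad}\mu$, and let $\mathfrak n_\pm=\bigoplus_{\pm i>0}\mathfrak g_i$. By the Bruhat decomposition, the map $(y,y')\mapsto\operatorname{Ad}(e^ye^{y'})\mu$ identifies $\mathfrak n_+\times\mathfrak n_-$ with a dense open subset of $\operatorname{Ad}(G)\mu$.

Replacing $\mu$ by a general conjugate changes neither $Y$ nor $h$. We may therefore assume that $h(p)$ lies in this open set for all $p\in\Delta_0$. Wherever $h(p)$ lies in it, write

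$$h(p)=\operatorname{Ad}\big(e^{y(p)}e^{y'(p)}\big)\mu .$$

Choose a reduced nonspecial effective divisor $\Gamma_-$ of degree $g$, a reduced divisor $\Gamma_+\in|\pi_*\Delta_0+\Gamma_-|$, and a point $o$. We require $B$, $\pi(\Delta_0)$, $\Gamma_-$, $\Gamma_+$ and $o$ to be pairwise disjoint. This is possible because $\deg\Delta_0\ge g$, so the linear system has degree at least $2g$ and no base points.

Let $Z$ be the variety of effective divisors $\Delta$ on $Y$, of the same degrees as $\Delta_0$, such that:

- $\pi_*\Delta$ is reduced, linearly equivalent to $\pi_*\Delta_0$, and disjoint from $B\cup\Gamma_+\cup\Gamma_-\cup\{o\}$;
- $h(p)$ lies in the above open set for every $p\in\Delta$.

Let $\mathcal U$ be the set of $t$ for which Lemma 3 applies and $\Delta(t)\in Z$. The linear equivalence always holds. The other conditions are Zariski open in $\Delta$ and hold at $t=0$. Hence $\mathcal U$ is open, dense and connected.

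For $\Delta\in Z$, let $u=u_\Delta$ be the function with divisor $\pi_*\Delta+\Gamma_--\Gamma_+$ and $u(o)=1$. For $\Delta=\Delta(t)$ this is

$$u(x,t)=u_{\Delta_0}(x)\,\frac{\operatorname{Nm}\psi(x,t)}{\operatorname{Nm}\psi(o,t)}.\tag{7}$$

Since $\pi$ is unramified at each $p\in\Delta$, we regard germs at $p$ as germs at $\pi(p)$. Given meromorphic germs $f$ at the points of $\Delta$, let $\mathcal C[f]$ be the function on $\Sigma$ that has their principal parts, has at most simple poles on $\Gamma_-$, has no other poles, and vanishes at $o$. It exists and is unique because $\Gamma_-$ is nonspecial of degree $g$. Explicitly,

$$\mathcal C[f](x)=\sum_{p\in\Delta}\operatorname{res}_{\pi(p)}f\,\omega_x,$$

where $\omega_x$ is the differential that vanishes on $\Gamma_-$ and has only simple poles, at $x$ and $o$, with residues $-1$ and $1$.

Define $v=v_1+\dots+v_k$, with $v_i$ taking values in $\mathfrak g_i$, by

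$$v_i=u^i\,\mathcal C\Big[u^{-i}\big(\log(e^{-v_1-\dots-v_{i-1}}\,e^{y})\big)_i\Big].\tag{8}$$

Here the subscript denotes the $\mathfrak g_i$-component. The logarithm is polynomial, since $\mathfrak n_+$ is nilpotent. Put $R_\Delta=u^{-\mu}e^{-v}$.

All these operations are algebraic and symmetric in the points of $\Delta$. So $R_\Delta$ depends regularly on $\Delta\in Z$. In Theorem A, $R(\cdot,t)=R_{\Delta(t)}$.

**Lemma 4.** *The following hold, with holomorphic dependence on $\Delta$.*

1. *$R_\Delta$ is holomorphic outside $\pi(\Delta)\cup\Gamma_+\cup\Gamma_-$.*
2. *On $\Gamma_-$ we have $R_\Delta\in z^{-\mu}G(\mathcal O)$. On $\Gamma_+$ we have $R_\Delta\in e^{-w}z^\mu G(\mathcal O)$, where $w=\sum u^{-i}v_i$ is holomorphic.*
3. *For $p\in\Delta$, the function $R_\Delta u^{h}$ is holomorphic at $\pi(p)$, where $h$ is taken on the sheet through $p$.*

*Proof.* The factor $u^i$ in (8) cancels the poles of $\mathcal C[\cdots]$ on $\pi(\Delta)$ and $\Gamma_-$. So $v$ is holomorphic outside $\Gamma_+$, while $w$ is holomorphic on $\Gamma_+$. Since

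$$R_\Delta=u^{-\mu}e^{-v}=e^{-w}u^{-\mu},$$

parts 1 and 2 follow.

For part 3, put $X=\log(e^{-v}e^y)$. The Campbell–Hausdorff formula respects the grading, so

$$X_i=\big(\log(e^{-v_1-\dots-v_{i-1}}e^y)\big)_i-v_i.$$

By (8), $u^{-i}X_i$ is holomorphic at $\pi(p)$. Now $u^h=e^ye^{y'}u^\mu e^{-y'}e^{-y}$, and $\operatorname{Ad}(u^{-\mu})$ acts on $\mathfrak g_i$ by $u^{-i}$. Therefore

$$R_\Delta u^h=\exp\Big(\sum_{i>0}u^{-i}X_i\Big)\,\exp\Big(\sum_{i<0}u^{-i}y'_i\Big)\,e^{-y'}e^{-y},$$

and every factor is holomorphic. ∎

Let $\tau_\Delta$ equal $R_\Delta\tau^*$ on $\Gamma^*\cup\Gamma_+\cup\Gamma_-$ and be trivial elsewhere. By Lemma 4 its points and types do not depend on $\Delta$.

Put $L_\Delta=\operatorname{Ad}(R_\Delta)L^*$. Then $(\tau_\Delta,L_\Delta)$ is a Lax datum. Indeed, outside $\pi(\Delta)$ condition (1) is inherited from the seed, and on $\pi(\Delta)$ the function $L_\Delta=\operatorname{Ad}(R_\Delta u^h)L^*$ is holomorphic.

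**Proof of (a) and (b).** Put $\tau(t)=\tau_{\Delta(t)}$ and $L^0=L_{\Delta_0}$. Since $\psi(\cdot,0)=1$, we have $\Phi(x,0)=1$. We check (BA1) and (BA2) near a point $(x,t)\in\Sigma\times\mathcal U$.

*Case 1: $x\notin B\cup\Gamma_\pm$.* At most one point over $x$ lies in $\Delta(t)$, and at most one lies in $\Delta_0$. Let $h_1$ and $h_0$ be the branches of $h$ at these points, taken to be zero if there is no such point. The functions $u_{\Delta(t)}$ and $u_{\Delta_0}$ are local equations of these points on their sheets. All factors of $F$ commute, so

$$F=u_{\Delta(t)}^{h_1}\,F_1\,u_{\Delta_0}^{-h_0}$$

with $F_1$ holomorphic in $(x,t)$. This also holds when the two points coincide. Hence

$$\Phi=\big(R_{\Delta(t)}u_{\Delta(t)}^{h_1}\big)\,F_1\,\big(R_{\Delta_0}u_{\Delta_0}^{h_0}\big)^{-1}$$

is holomorphic by Lemma 4.

*Case 2: $x\in(B\setminus\Pi)\cup\Gamma_\pm$.* Using the representative $R\tau^*$ of $\tau(t)$, we get

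$$\tau(t)^{-1}\Phi\,\tau(0)=(\tau^*)^{-1}N(\psi)\,\tau^*.$$

The function $\psi$ has no zeros or poles over $x$, and $\psi\equiv1$ modulo $\mathfrak m$. So Lemma 2 applies.

*Case 3: $x\in\Pi$.* By (4) and the equivariance of gradients,

$$\Phi\exp\xi_t(L^0)=R_{\Delta(t)}\,N(\psi e^{\kappa_t})\,R_{\Delta_0}^{-1}.$$

This is holomorphic by Lemmas 2–4.

Thus $\Phi$ is a Baker–Akhiezer function. Since $F$ commutes with $L^*$, Lemma 1 gives the formulas for $L$ and $M_a$.

**Proof of (c).** The objects $R_\Delta$, $L_\Delta$ and $\tau_\Delta$ are regular in $\Delta\in Z$. Let $Y'=Y\setminus\pi^{-1}(\Pi)$, an affine curve. In characteristic zero, the coordinate ring of a symmetric power of $Y'$ is generated by finitely many sums $\sum_{p\in\Delta}f(p)$ with $f\in\mathbb C[Y']$. For $t\in\mathcal U$, the residue theorem gives, as in [Du],

$$\sum_{p\in\Delta(t)}f(p)=\sum_{p\in\Delta_0}f(p)-\sum_{q\in\pi^{-1}(\Pi)}\operatorname{res}_q f\,d\log\psi .$$

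This proves the rationality statement, and shows that the zeros of $\psi$ need not be located. Meromorphy on $\mathbb C^n$ follows from (5) and the formulas in (a).

In case (6), $\Delta(t)$ solves the Jacobi inversion problem $A(\Delta(t))=A(\Delta_0)-U_t$. Rational functions of $\Delta(t)$ are therefore abelian functions of $U_t$. The flow lies in the Prym variety because the class of $\pi_*\Delta(t)$ is constant.

**Proof of (d).** Let $(\tau^0,L^0)$ now be any admissible Lax datum. Construct $Y,h,B,\mathfrak m,\Delta_0$ from it. Let $\tau'$ be $\tau^0$ with the additional cosets $z^{-h}G(\mathcal O)$ at the points $\pi(p)$, $p\in\Delta_0$, using the sheet through $p$. Since $h$ commutes with $L^0$, the pair $(\tau',L^0)$ is a Lax datum.

Choose $x_\infty\notin B\cup\pi(\Delta_0)$. A trivialization of $P_{\tau'}$ outside $x_\infty$ gives a meromorphic $C:\Sigma\to G$ such that $C\tau'$ is trivial outside $x_\infty$. Take the seed

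$$(\tau^*,L^*)=(C\tau',\operatorname{Ad}(C)L^0),$$

and add $x_\infty$ to $B$. This seed has the same $Y$ and $\delta$, and its tautological function is $h^*=\operatorname{Ad}(C)h$. Keep $\mathfrak m$ and $\Delta_0$.

Put $Q_0=R_{\Delta_0}C$. Then $\operatorname{Ad}(Q_0)L^0=L_{\Delta_0}$, and $Q_0\tau^0=\tau_{\Delta_0}$ outside $\pi(\Delta_0)$. On $\pi(\Delta_0)$ both $\tau^0$ and $\tau_{\Delta_0}$ are trivial, and

$$Q_0=(R_{\Delta_0}z^{h^*})(Cz^{-h})$$

is holomorphic. So $Q_0$ takes $(\tau^0,L^0)$ to $(\tau_{\Delta_0},L_{\Delta_0})$. ∎

### Special cases

**Two steps suffice for every simple group.** If $\mu$ is the coroot of the highest root, then $k=2$, and (8) reads

$$v_1=u\,\mathcal C[y_1/u],\qquad v_2=u^2\,\mathcal C\big[(y_2-\tfrac12[v_1,y_1])/u^2\big].$$

**Types $B_n$, $C_n$, $D_n$.** Take $\mu=\operatorname{diag}(1,0,\dots,0,-1)$. Then $k=1$ for the orthogonal groups and $k=2$ for the symplectic groups. If the usual spectral curve is reduced, $Y$ is its normalization, with the zero component omitted in type $B_n$. On the eigenline at $p$, the matrix $F$ acts by $\psi(p)/\psi(\iota p)$, where $\iota$ is the spectral involution.

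**Rank one.** For $G=PGL(2)$, $\mu=\operatorname{diag}(\frac12,-\frac12)$ and $L^*=\begin{pmatrix}0&a\\1&0\end{pmatrix}$, we recover the Jacobi–Mumford form $L=\begin{pmatrix}-v&(a-v^2)/u\\u&v\end{pmatrix}$.

**A seed from the spectral curve.** Let $f+\sum a_ie_i$ be the Kostant slice [Ko]. Its coordinates $a_i$ are basic invariants of degrees $d_i$, and $[\rho^\vee,f]=-f$, $[\rho^\vee,e_i]=(d_i-1)e_i$. Suppose that $\deg D$ is even, as it is for Hitchin systems. Choose a function $s$ with divisor $2E-D$, where $E$ is supported outside $\Pi$. Given spectral invariants $a_i\in H^0(\mathcal O(d_iD))$ with nonzero discriminant, put

$$L^*=sf+\sum a_is^{1-d_i}e_i,\qquad\tau_x^*=z^{-2\operatorname{ord}_x(E)\rho^\vee}.$$

On $\Pi$ the poles of $L^*$ are bounded by $D$. Elsewhere (1) follows from $L^*=\operatorname{Ad}(s^{-\rho^\vee})(f+\sum a_ie_i)$. With this seed, the input of Theorem A is just the spectral curve and the divisor $\Delta_0$, apart from fixed auxiliary choices.

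## 5. Proof of Theorem B

**Nondegeneracy.** Put $\mathcal A=\operatorname{ad}P_\tau(-S)$. Let $\mathcal M$ be the sheaf of $M$-operators vanishing on $S$, and let $\mathcal H$ be the space of principal parts on $\Pi$. There is an exact sequence

$$0\to\mathcal A\to\mathcal M\to T_\tau\mathcal T\oplus\mathcal H\to0,\tag{9}$$

whose last term is a skyscraper sheaf.

The connecting map sends $\dot\tau$, up to sign, to the class of the cocycle $\dot\tau\tau^{-1}$. This is the Kodaira–Spencer map of the family $P_\tau$, framed at $S$ by the element $1\in G$. The connecting map $\mathcal H\to H^1(\mathcal A)$ is surjective, because $H^1(\mathcal A(m\Pi))=0$ for large $m$. The cohomology sequence therefore shows that nondegeneracy is equivalent to

$$H^0(\mathcal A)=0\quad\text{and}\quad T_\tau\mathcal V\xrightarrow{\ \sim\ }H^1(\mathcal A).\tag{10}$$

Let $\mathrm{Bun}_{G,S}$ be the stack of $G$-bundles framed at $S$. It is a smooth algebraic stack with affine diagonal of finite type. Its infinitesimal automorphisms and deformations at $P_\tau$ are $H^0(\mathcal A)$ and $H^1(\mathcal A)$. So (10) says that $\mathcal V\to\mathrm{Bun}_{G,S}$ is étale at $\tau$.

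**Proof of (a).** Apply the proof of Theorem A(d), choosing $B\supset S$ and

$$\mathfrak m\ge(\lfloor\delta(s)/2\rfloor+1)\,\pi^*(s)\qquad(s\in S).$$

Then $C$ and $R_\Delta$ are holomorphic on $S$, and $F|_S=1$ by Lemma 2. Write $\Phi^A$ for the resulting function of Theorem A.

Frame $P_{\tau_\Delta}$ at $s\in S$ by the element $R_\Delta(s)C(s)$. This gives a morphism $Z\to\mathrm{Bun}_{G,S}$. The fibre product $Z'=Z\times_{\mathrm{Bun}_{G,S}}\mathcal V$ is a scheme of finite type. Its points are the triples $(\Delta,\tau,Q)$, with $Q$ a gauge transformation, such that

$$Q\tau_\Delta=\tau,\qquad (QR_\Delta C)|_S=1.\tag{11}$$

It contains $(\Delta_0,\tau^0,Q_0^{-1})$. By base change, $Z'\to Z$ is étale at this point.

Hence the germ $t\mapsto\Delta(t)$ has a unique holomorphic lift $(\Delta(t),\tau(t),Q(t))$ through this point. The lift is given by a local inverse of an étale morphism of schemes, so $\tau(t)$ and $Q(t)$ are algebraic functions of $\Delta(t)$. Set

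$$\Phi=Q\,\Phi^AQ_0=QRFC.$$

Since $Q(t)$ and $Q_0$ are isomorphisms of bundles, holomorphic in $t$, conditions (BA1) and (BA2) pass from $\Phi^A$ to $\Phi$. Also $\Phi|_{t=0}=1$, and $\Phi|_S=1$ by (11). The Lax matrix is $\operatorname{Ad}(Q)L_{\Delta(t)}$, which is algebraic in $\Delta(t)$.

Suppose that $(\Phi',\tau'(t))$ is another such germ. In $Q'=\Phi'Q_0^{-1}(\Phi^A)^{-1}$ the essential singularities cancel, by (BA2). By (BA1), $Q'$ is a holomorphic family of isomorphisms $P_{\tau_{\Delta(t)}}\to P_{\tau'(t)}$, and it satisfies (11). It is therefore a lift through the same point of $Z'$. Hence $\tau'=\tau$ and $\Phi'=\Phi$.

By Lemma 1, $\Phi$ solves the normalized hierarchy. Conversely, a solution of any one normalized flow comes from a Baker–Akhiezer function, and $M_a|_S=0$ forces that function to equal $1$ on $S$. So each flow has a unique local solution. Since nondegeneracy is an open condition, applying this to the times one after another gives uniqueness for the hierarchy.

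**Proof of (b).** Choose $S$, disjoint from $\Pi$ and the Tyurin points, so large that $H^0(\operatorname{ad}P_{\tau^0}(-S))=0$. Choose regular cocharacters $\lambda_1,\dots,\lambda_r$ forming a basis of $\mathfrak t$.

Choose meromorphic functions $f_1,\dots,f_r$ of degree greater than $2g+|S|$, with only simple zeros and poles. Their divisors should be disjoint from each other, from $S\cup\Pi$, and from the Tyurin points. Apply the gauge transformation $\prod f_j^{\lambda_j}$, and call the new Tyurin datum $\tau$. Its cosets at the zeros and poles of $f_j$ are $z^{\lambda_j}$ and $z^{-\lambda_j}$ respectively.

Let $\mathcal M_0\subset\mathcal M$ consist of the operators holomorphic on $\Pi$. It contains

$$\bigoplus_j\mathbb C\lambda_j\otimes\mathcal O(E_j-S)\ \oplus\ \bigoplus_\alpha\mathfrak g_\alpha\otimes\mathcal O(E_\alpha-S).$$

Here $E_j$ is the zero divisor of $f_j$. For a root $\alpha$, $E_\alpha$ is the zero divisor of $f_1$ if $\alpha(\lambda_1)<0$, and its pole divisor otherwise.

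Each summand has degree greater than $2g$, and the quotient of $\mathcal M_0$ by their sum has finite support. So $H^1(\mathcal M_0)=0$. By (9), the map $T_\tau\mathcal T\to H^1(\mathcal A)$ is then surjective. Take $\mathcal V$ through $\tau$ with tangent space complementary to the kernel. Then (10) holds. ∎

## 6. Proof of Theorem C

Identify $SO(3)$ with $PGL(2)$, and take the type $\operatorname{diag}(\frac12,-\frac12)$. Let $\Sigma$ be the curve $r^2=f(z)$ with $\deg f=6$, and let $D$ be the divisor of $dz/r$. Let $\Pi$ consist of $\operatorname{supp}D$ and a point $P=(z_0,r_0)$ with $r_0\ne0$. We consider the flow with $\xi(L)=L/(z-z_0)$ at $P$. Its Hamiltonian is a multiple of $\operatorname{tr}L(P)^2$.

**The phase space.** A Tyurin datum consists of three points $\gamma_i=(z_i,r_i)$ and three lines $\ell_i\subset\mathbb C^2$. Let $\mathfrak b_i\subset\mathfrak{sl}_2$ be the stabilizer of $\ell_i$. Conditions (1) and (2) at $\gamma_i$ read as follows.

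- $L$ has at most a simple pole, with nilpotent residue in $\mathfrak b_i$ and constant term in $\mathfrak b_i$.
- $M$ has at most a simple pole, with residue in $\mathfrak b_i$. The velocity $\dot z_i$ is $-2$ times the eigenvalue of this residue on $\ell_i$.

Put $z_{ij}=z_i-z_j$ and $\varepsilon=z_{12}$. We work on the open set where the lines are distinct, all $r_i\ne0$, and $z_0,\dots,z_3$ are distinct, except that $z_1=z_2$ is allowed. In that case $r_2=-r_1$. Since the lines are distinct, the map $\mathfrak g\to\bigoplus\mathfrak g/\mathfrak b_i$ is an isomorphism.

The residues of $L\,dz/r$ lie in three independent nilpotent lines and sum to zero, so they vanish. Thus $L$ is a linear polynomial in $z$, subject to the three independent conditions $L(z_i)\in\mathfrak b_i$. The Lax data therefore form a smooth variety $\mathcal P$.

**Nondegeneracy.** Write the residue of $M$ at $\gamma_i$ as $r_i\rho_i$, with $\rho_i\in\mathfrak b_i$. For a polynomial $l(z)$ of degree at most one, put $\beta(l)=-\sum_\Pi\operatorname{res}\,lM\,dz/r$. This depends only on the principal parts of $M$ on $\Pi$.

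By Serre duality, a function $M$ with the given principal parts exists if and only if $\sum l(z_i)\rho_i=\beta(l)$ for all $l$. It is then fixed by $M|_S=0$. For $\varepsilon\ne0$ the condition is

$$\varepsilon\rho_1=\beta(z-z_2)-z_{32}\rho_3,\qquad\varepsilon\rho_2=z_{31}\rho_3-\beta(z-z_1).\tag{12}$$

Reduce the first equation modulo $\mathfrak b_1$ and the second modulo $\mathfrak b_2$. Together with $\rho_3\in\mathfrak b_3$, this determines a unique $\rho_3$, and then (12) gives $\rho_1$ and $\rho_2$. So the normalization is nondegenerate wherever $\varepsilon\ne0$.

**Branching.** For our flow, $\beta(l)=l(z_0)X$ with $X=-L(z_0)/r_0$. Equations (2) define a vector field $V$ on $\mathcal P\setminus\{\varepsilon=0\}$; it is tangent to $\mathcal P$ by Theorem B and the density of admissible data. The solution of (12) shows that $\rho_3$, $\varepsilon\rho_1$ and $\varepsilon\rho_2$ are holomorphic on all of $\mathcal P$. Hence $\varepsilon M$ is holomorphic in the parameters, and $\varepsilon V$ extends holomorphically to $\mathcal P$.

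At a point with $\varepsilon=0$, equation (12) gives

$$\varepsilon\rho_1=-\varepsilon\rho_2=H,\qquad H=z_{01}X-z_{31}\rho_3\in\mathfrak b_1\cap\mathfrak b_2.$$

At such a point, $L_1=L(z_1)\in\mathfrak b_1\cap\mathfrak b_2$ and $L_3=L(z_3)\in\mathfrak b_3$ can be chosen freely. Take $L_1\ne0$. Then $L_1\notin\mathfrak b_3$, so $X\notin\mathfrak b_3$, and hence $H\ne0$.

The numbers $\operatorname{tr}L_1^2$, $\operatorname{tr}L_3^2$ and $\operatorname{tr}L_1L_3$ can be made general, because adding a nilpotent element of $\mathfrak b_3$ to $L_3$ changes only the last. So $\operatorname{tr}L^2$ can be taken to be a general quadratic polynomial, and then the spectral curve is smooth.

The matrix $H$ has an eigenvalue $c\ne0$ on $\ell_1$ and the eigenvalue $-c$ on $\ell_2$. Since $r_2=-r_1$,

$$(\varepsilon V)(z_1)=-2r_1c,\qquad(\varepsilon V)(z_2)=2r_1c,\qquad(\varepsilon V)(\varepsilon)=c',$$

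where $c'=-4r_1c\ne0$.

Let $s$ be the parameter on the integral curve of $\varepsilon V$ through this point. Then $\varepsilon=c's+O(s^2)$. For $s\ne0$ this curve is a trajectory of $V$, with time

$$t=\int_0^s\varepsilon\,ds=\tfrac12c's^2+O(s^3).$$

Hence $z_1-z_2\sim(2c't)^{1/2}$. The points $\gamma_1$ and $\gamma_2$ stay in disjoint discs of $\Sigma$, so the monodromy around $t=0$ is not a relabelling. The set of Tyurin points therefore has a square-root branch point. ∎
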